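\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\Bbbk}
\newcommand{\K}{\mathbb{K}}
\newcommand{\wdh}{\widehat}

\begin{document}

\title[Diophantine approximation in fields of power series]
{An elementary proof of the Diophantine inequality for power series in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rond's Diophantine inequality between the field of
formal or convergent power series in several variables and its $\m$-adic
completion. Unique factorization of polynomials takes the place of Izumi's
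theorem, and the constants become explicit. We recover the affine bound for
the Artin function of a homogeneous polynomial in two unknowns.
\end{abstract}

\maketitle

\section{Introduction}

This note is about quotients of power series. Let $\OO_N$ be the ring of
formal or convergent series in $N$ variables over a field, and $\K_N$ its
field of fractions. For $N\geq2$, a quotient of two series can have positive
order without being a series. The $\m$-adic completion $\wdh\K_N$ of $\K_N$
then contains new algebraic elements, such as
\[
\sqrt{T_1^2+T_2^3}=T_1+\frac{T_2^3}{2T_1}-\frac{T_2^6}{8T_1^3}+\cdots
\]
in characteristic different from $2$. One would like to know how well they
can be approximated by quotients of series.

The question is tied to Artin approximation \cite{Ar}. The Artin function of
a polynomial $P$ over $\OO_N$ assigns to $i$ the least integer $\beta(i)\ge0$
such that every zero of $P$ modulo $\m^{\beta(i)+1}$ agrees modulo $\m^{i+1}$
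with an exact zero. Greenberg obtained an affine bound for it over $\kk[[T]]$
\cite{Gr}. Rond showed that no such bound holds in general for $N\geq 2$, and
related the case of homogeneous polynomials to Diophantine approximation
\cite{Ro1}. He then proved the two theorems below \cite{Ro2}. The notation is
fixed in \S\ref{notation}.

\begin{theorem}[Rond]\label{main}
For every $z\in\wdh\K_N\setminus\K_N$ that is algebraic over $\K_N$, there
are constants $a\geq1$ and $K>0$ for which
\[
\left|z-\frac xy\right|\geq K|y|^a
\qquad\text{for all }x,y\in\OO_N,\ y\neq0 .
\]
\end{theorem}

\begin{theorem}[Rond]\label{artin}
The Artin function of any homogeneous $P\in\OO_N[X,Y]$ has an affine upper
bound.
\end{theorem}

Izumi had treated the polynomials $X^d-fY^d$ earlier
\cite[Proposition 5.1]{Iz}. Building on that argument, Rond applies Izumi's
inequality for the order of a product in the hypersurface ring defined by an
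equation of $z$. Ito and Izumi \cite{II} use instead the linear comparison of
divisorial valuations \cite{Re,HS} and Rees's valuation theorem. Their work,
and that of Hickel, extends the results to other excellent Henselian local
domains \cite{Hi,II,HII}; we do not consider those rings here. Every proof of
Theorem \ref{main} known to us passes through some form of the Izumi--Rees
theorem, which carries the real difficulty and supplies the exponent $a$.

We prove Theorem \ref{main} directly, over any field and without any
separability assumption. For formal series, the tools are division by a monic
polynomial and unique factorization in $\kk[T_1,\dots,T_N]$. For convergent
series one must also know that a formal series algebraic over $\OO_N$
converges. This fact is classical, and we include a proof.

\subsection{Notation}\label{notation}
We fix a field $\kk$ and variables $T=(T_1,\dots,T_N)$, with $N\geq1$.
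\begin{itemize}
\item $\OO_N$ stands for $\kk[[T]]$ or, when $\kk$ carries an absolute value,
for either $\kk[[T]]$ or $\kk\{T\}$. We write $\m$ for its maximal ideal,
$\ord$ for the $\m$-adic valuation, and $|f|=e^{-\ord(f)}$.
\item The completion of $\K_N$ for $|\ |$ is
$\wdh\K_N=\kk(T_1/T_N,\dots,T_{N-1}/T_N)((T_N))$. Its valuation ring is
$\wdh V_N=\{f:\ord(f)\geq0\}$.
\item Thus a nonzero $f\in\wdh\K_N$ is uniquely a sum
$\sum_{i\geq\ord(f)}f_i$, where the \emph{component} $f_i\in\kk(T)$ is zero or
homogeneous of degree $i$. The subring $\kk[[T]]$ consists of the elements
whose components are all polynomials.
\item The \emph{initial form} of $f\neq0$ is $\ini(f)=f_{\ord(f)}$. We have
$\ini(fg)=\ini(f)\ini(g)$, and $\ini(g)=\ini(f)$ whenever
$\ord(f-g)>\ord(f)$.
\end{itemize}

\begin{remark}\label{explicit}
The proof gives the following bound. Take an equation of degree $d$ for $z$
over $\OO_N$, with leading coefficient $c$. Let $s$ be the degree of the first
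component of $cz$ that is not a polynomial. Then
\begin{equation}\label{bound}
\ord\left(z-\frac xy\right)\leq s(d-1)\ord(y)+s-\ord(c).
\end{equation}
\end{remark}

\begin{remark}\label{sharp}
The exponent cannot depend on $d$ alone, as Rond showed with the following
elements \cite{Ro1}. Let $N\geq2$, $\operatorname{char}\kk\neq2$, $s\geq2$, and
\[
z=\sqrt{T_1^2+T_2^{s+1}}=T_1+\frac{T_2^{s+1}}{2T_1}+\cdots .
\]
Here \eqref{bound} gives the exponent $a=s$, which is within $1$ of the best
possible. Indeed, write $(z-T_1)^n=y_nz-x_n$ with $x_n,y_n\in\kk[T]$, for
$n\geq1$. Then $2y_nz=(z-T_1)^n-(-z-T_1)^n$ has order $n$. Hence
$\ord(y_n)=n-1$ and $\ord(z-x_n/y_n)=(s-1)\ord(y_n)+s$.
\end{remark}

\section{Proof of the main theorem}

Our model is a folklore proof that a real algebraic integer
$\alpha\notin\mathbb Z$ is irrational: otherwise the powers of
$\alpha-\lfloor\alpha\rfloor$ would have a common denominator while tending to
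$0$. We read denominators on initial forms, as in the classical argument that
transfers complete integral closedness from an associated graded ring to the
ring itself \cite[Ch.~VIII, \S1]{ZS}. The point is that a single power, with
exponent linear in $\ord(y)$, gives a contradiction, so an approximate
equality between $z$ and $x/y$ is enough. The preliminary passage to a monic
equation is also made in \cite{Ro2,II}.

\medskip
\noindent\textbf{The fractional part.}
Let $z$ be a root of a polynomial of degree $d$ over $\OO_N$, with leading
coefficient $c\neq0$. Then $cz$ is a root of a monic polynomial of degree $d$
over $\OO_N$, and in particular $\ord(cz)\geq0$. Since $z\notin\K_N$, we have
$cz\notin\kk[[T]]$; in the convergent case this uses Lemma \ref{conv} below.
So some component of $cz$ is not a polynomial. Let $s\geq0$ be the degree of
the first such component, let $q\in\kk[T]$ be the sum of the preceding ones,
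and put
\[
w=cz-q .
\]
Then $w$ is again a root of a monic polynomial $Q\in\OO_N[Z]$ of degree $d$,
and
\[
\ord(w)=s,\qquad \ini(w)=\frac gh ,
\]
where $g,h\in\kk[T]$ are coprime and $\deg h\geq1$.

\medskip
\noindent\textbf{The estimate.}
Given $x,y\in\OO_N$ with $y\neq0$, put
\[
\xi=c\,\frac xy-q,\qquad n=(d-1)\ord(y)+1 .
\]
We claim that
\begin{equation}\label{claim}
\ord(w-\xi)\leq ns .
\end{equation}
Suppose that $\ord(w-\xi)>ns$. Let $R\in\OO_N[Z]$ be the remainder of $Z^n$ on
division by $Q$, so that $R(w)=w^n$ and $\deg R\leq d-1$. Both $w$ and $\xi$
lie in $\wdh V_N$, so $w-\xi$ divides $R(w)-R(\xi)$ in that ring. Therefore
\[
\ord\bigl(w^n-R(\xi)\bigr)\geq\ord(w-\xi)>ns=\ord(w^n),
\]
and $R(\xi)$ is nonzero with initial form $g^n/h^n$. On the other hand
$y^{d-1}R(\xi)\in\OO_N$, because $y\xi\in\OO_N$ and $\deg R\leq d-1$. Its
initial form
\[
\ini(y)^{d-1}\,\frac{g^n}{h^n}
\]
is thus a polynomial. As $g$ and $h$ are coprime, $h^n$ divides
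$\ini(y)^{d-1}$. But $h^n$ has degree at least $n$, while $\ini(y)^{d-1}$ is
nonzero of degree $n-1$. This contradiction proves \eqref{claim}.

\medskip
\noindent\textbf{Conclusion.}
Since $w-\xi=c(z-x/y)$, inequality \eqref{claim} is exactly \eqref{bound}. As
$|c|\leq1$ and $|y|\leq1$, Theorem \ref{main} holds with $K=e^{-s}$ and
$a=\max\{1,s(d-1)\}$. \qed

\medskip
Here is the classical fact used for convergent series. We give the usual
proof by majorants, in a form valid over every field with an absolute value.

\begin{lemma}\label{conv}
If $f\in\kk[[T]]$ is algebraic over $\kk\{T\}$, then $f\in\kk\{T\}$.
\end{lemma}

\begin{proof}
In characteristic $p>0$, the series $f$ converges if and only if $f^p$ does.
So in any characteristic we may assume $f$ separable. Choose
$F=\sum_j b_jZ^j\in\kk\{T\}[Z]$ with $F(f)=0$ and $m:=\ord(F'(f))<\infty$.
Subtracting a polynomial from $f$ and translating $F$, we may assume that
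$\ord(f)\geq m+2$. Then $\ord(b_1)=m$ and $\ord(b_0)\geq2m+2$. With
$H=\ini(b_1)$, the equation becomes
\[
Hf=G(f),\qquad G(Z)=-b_0-(b_1-H)Z-\sum_{j\geq2}b_jZ^j .
\]
Let $f_{\leq n}$ be the sum of the components of $f$ of degree at most $n$.
The difference $G(f)-G(f_{\leq n})$ has order at least $(n+1)+(m+1)$. Hence
$Hf_{\leq n+1}$ is a truncation of $G(f_{\leq n})$.

For $r\in\mathbb R_{>0}^N$, consider the submultiplicative norm
$\|\sum u_\alpha T^\alpha\|_r=\sum|u_\alpha|_\kk\,r^\alpha$. Choose $r$ so that
the norm of one term of $H$ exceeds the sum of the norms of the others, say by
$\delta>0$. One can take $r_i=\varepsilon^{(m+1)^i}$ with $\varepsilon$ small,
since distinct monomials of degree $m$ then give distinct powers of
$\varepsilon$. The triangle inequality gives
$\|Hu\|_{tr}\geq\delta t^m\|u\|_{tr}$ for all $u\in\kk[T]$ and $t>0$. So if
$\|f_{\leq n}\|_{tr}\leq t^{m+1}$, then
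\[
\delta t^m\|f_{\leq n+1}\|_{tr}\leq
\|b_0\|_{tr}+\|b_1-H\|_{tr}\,t^{m+1}+\sum_{j\geq2}\|b_j\|_{tr}\,t^{j(m+1)} .
\]
The right side does not depend on $n$ and is $O(t^{2m+2})$ as $t\to0$. Fix
$t>0$ for which it is at most $\delta t^{2m+1}$. Starting from $f_{\leq0}=0$,
induction gives $\|f_{\leq n}\|_{tr}\leq t^{m+1}$ for all $n$. Thus $f$
converges.
\end{proof}

\section{Application to Artin functions}

We now deduce Theorem \ref{artin}, in the following form.

\begin{theorem}
Let $P\in\OO_N[X,Y]$ be homogeneous. There is an affine function $\beta$ with
the following property for every integer $i\geq0$: if $x,y\in\OO_N$ and
$\ord(P(x,y))>\beta(i)$, then $(x,y)$ is congruent modulo $\m^{i+1}$ to a zero
of $P$ in $\OO_N^2$.
\end{theorem}

\begin{example}
With $z$ as in Remark \ref{sharp}, take
\[
P=X^2-(T_1^2+T_2^{s+1})Y^2=(X-zY)(X+zY).
\]
By \eqref{bound}, both $x-zy$ and $x+zy$ have order at most $(s+1)\ord(y)+s$.
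One of them has order at most $\ord(2zy)=\ord(y)+1$. Moreover
$\ord(P(x,y))=2\ord(x)$ when $\ord(x)\leq\ord(y)$. Together these give an
explicit {\L}ojasiewicz inequality:
\[
|P(x,y)|\geq e^{-(s+1)}\max\{|x|,|y|\}^{s+2}\qquad\text{for all }x,y\in\OO_N .
\]
\end{example}

\begin{proof}[Proof of the theorem]
We may assume $P\neq0$. Over a finite extension $L$ of $\wdh\K_N$, write
$P=\gamma\,\ell_1\cdots\ell_d$, where $\gamma\in\OO_N\setminus\{0\}$ and each
$\ell_j$ is $Y$ or $X-zY$ with $z\in L$. Extend $\ord$ to a real valuation of
$L$. It suffices to find, for each $\ell_j$, an affine function $\beta_j$ with
the property in the statement. Indeed $\beta=\ord(\gamma)+\sum_j\beta_j$ then
works for $P$, since $\ord(P(x,y))>\beta(i)$ forces
$\ord(\ell_j(x,y))>\beta_j(i)$ for some $j$. Let $\ell$ be one of the factors.

\smallskip
i) Suppose that $\ell$ has coefficients in $\K_N$. We argue as in \cite{Ro2}.
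Clearing denominators only shifts orders by a constant, so we may take
$\ell=uX+vY$ with $u,v\in\OO_N$. The Artin--Rees lemma provides an integer
$i_0$ such that $(u,v)\cap\m^{i+1+i_0}\subset(u,v)\m^{i+1}$ for all $i\geq0$.
If $\ord(\ell(x,y))>i+i_0$, we can therefore write
$\ell(x,y)=\ell(\varepsilon_1,\varepsilon_2)$ with
$\varepsilon_1,\varepsilon_2\in\m^{i+1}$. The required zero is
$(x-\varepsilon_1,y-\varepsilon_2)$.

\smallskip
ii) Suppose that $\ell=X-zY$ with $z\notin\K_N$. There are $a,b\geq0$ such
that $\ord(z-x/y)\leq a\ord(y)+b$ whenever $y\neq0$. For $z\in\wdh\K_N$ this
is Theorem \ref{main}. For $z\notin\wdh\K_N$ it holds with $a=0$, because the
complete field $\wdh\K_N$ is closed in $L$. Hence
\[
\ord(\ell(x,y))\leq(a+1)\ord(y)+b ,
\]
and this is trivially true for $y=0$ too. Put $\kappa=\max\{0,-\ord(z)\}$. If
$\ord(\ell(x,y))>(a+1)(i+\kappa)+b$, then $\ord(y)>i+\kappa$, and
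$x=\ell(x,y)+zy$ has order greater than $i$. The required zero is $(0,0)$.
\end{proof}

\end{document}
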